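\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Hh}{\widehat H}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}

\title{A short proof of the mixed hook-length formula for affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the module over the affine Hecke algebra $\Hh_{l+m}$ induced from
two evaluation modules, labelled by partitions $\la$ of $l$ and $\mu$ of $m$.
The trigonometric $R$-matrix acts on $W$ by an operator $J$ which commutes with
the finite Hecke algebra. Nazarov found the eigenvalues of $J$ on two families
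of multiplicity-free components of $W$, and deduced a mixed hook-length
formula. We give a short proof of these results in full generality. It replaces
the product of $lm$ elementary $R$-matrices by one symmetric polynomial in the
commuting generators of $\Hh_{l+m}$. No fusion procedure is needed, and the
same computation covers both families.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be an indeterminate. All algebras and modules below are defined over
$\mathbb C(q)$. The Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$,
which obey the braid relations of type $A_{n-1}$ and the relations
$(T_i-q)(T_i+q^{-1})=0$. Its standard basis elements are denoted by $T_\si$,
where $\si\in S_n$. We write $\ell(\si)$ for the length of $\si$, and $\si_i$
for the transposition of $i$ and $i+1$. The \emph{affine Hecke algebra} $\Hh_n$
is obtained by adjoining commuting invertible elements $Y_1,\dots,Y_n$ such that
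\begin{equation}\label{rel}
T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\quad\text{for }j\ne i,i+1 .
\end{equation}
The \emph{Murphy elements} $X_i=T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ of $H_n$,
where $X_1=1$, also commute and satisfy \eqref{rel}. So for any non-zero
$z\in\mathbb C(q)$, an $H_n$-module $V$ becomes an $\Hh_n$-module when $Y_i$
acts as $zX_i$. This is the \emph{evaluation module} $V(z)$.

Fix partitions $\la$ and $\mu$ of positive integers $l$ and $m$, and put
$n=l+m$. Let $V_\la$ and $V_\mu$ be the corresponding irreducible modules over
$H_l$ and $H_m$. Fix non-zero $z,w\in\mathbb C(q)$ with
$z^{-1}w\notin q^{2\mathbb Z}$. Let $W$ and $W'$ be the $\Hh_n$-modules induced
from the modules
\[
U=V_\la(z)\ot V_\mu(w)\qquad\text{and}\qquad U'=V_\mu(w)\ot V_\la(z)
\]
over the subalgebras $\Hh_l\ot\Hh_m$ and $\Hh_m\ot\Hh_l$ respectively. We view
$U$ and $U'$ as subspaces of $W$ and $W'$. As $H_n$-modules, $W$ and $W'$ are
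induced from $V_\la\ot V_\mu$ and $V_\mu\ot V_\la$.

Define $\tau\in S_n$ by $\tau(j)=l+j$ for $j\le m$, and $\tau(m+i)=i$ for
$i\le l$. It has length $lm$, and
\begin{gather}
T_\tau=(T_l\cdots T_{l+m-1})\cdots(T_2\cdots T_{m+1})(T_1\cdots T_m),
\label{word}\\
T_iT_\tau=T_\tau T_{m+i},\qquad T_{l+j}T_\tau=T_\tau T_j
\qquad\text{for }1\le i<l,\ 1\le j<m.\label{swap}
\end{gather}
By \eqref{swap} there is an isomorphism of $H_n$-modules $K:W\to W'$ with
$K(u\ot v)=T_\tau(v\ot u)$ for $u\in V_\la$ and $v\in V_\mu$. Let $N\subset W'$
be the sum of the subspaces $T_\si U'$ with $\ell(\si)<lm$. We will see in
Proposition~\ref{PI} that exactly one homomorphism of $\Hh_n$-modules
$I:W\to W'$ satisfies
\begin{equation}\label{norm}
I(u\ot v)\in T_\tau(v\ot u)+N\qquad\text{for all }u,v.
\end{equation}
Put $J=K^{-1}I$. This is the operator studied by Nazarov in \cite{N2}, with the
same normalization; see the remark after Proposition~\ref{PI}. It commutes with
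$H_n$. So if $V_\nu$ occurs in $W$ with multiplicity one, then $J$ acts on that
component by a scalar $r_\nu(z,w)$.

The main results of \cite{N2} are its Theorems 4.5 and 4.6, which give product
formulas for $r_\nu(z,w)$ for two families of partitions $\nu$. We prove them
here as Theorems \ref{TC} and \ref{TR}. The first family contains $\la+\mu$
and the second contains $(\la^*+\mu^*)^*$, where the asterisk denotes
conjugation. Comparing these two members gives the \emph{mixed hook-length
formula} \cite[Corollary 1.1]{N2}. We identify a partition $\la$ with its
diagram, the set of nodes $(a,b)$ with $a\ge1$ and $1\le b\le\la_a$.

\begin{corollary}\label{C}
The eigenvalues of $J$ satisfy
\[
\frac{r_{\la+\mu}(z,w)}{r_{(\la^*+\mu^*)^*}(z,w)}
=\prod_{(a,b)\in\la\cap\mu}
\frac{z^{-1}w-q^{-2(\mu_a+\la^*_b-a-b+1)}}
     {z^{-1}w-q^{2(\la_a+\mu^*_b-a-b+1)}}\,.
\]
\end{corollary}

The version of this formula for degenerate affine Hecke algebras was found in
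\cite{N1}, and further eigenvalues in that setting were calculated by computer
in \cite[Chapter 4]{G}. For $\Hh_n$ the only earlier proof known to us is that
of \cite{N2}. It constructs $V_\la$ by the fusion procedure, and simplifies a
product of $lm$ elementary $R$-matrices by studying its poles. It then treats a
one-column $\la$ by induction, and passes to any $\la$ by means of a specially
constructed tableau. The fusion procedure has since received a shorter
treatment \cite{IMO}, but we will not need it in any form.

Our proof rests on the element $P=(w-Y_1)\cdots(w-Y_l)$. It annihilates $N$, so
that $I$ is determined by its leading term in \eqref{norm}. Conjugating $P$ by
$T_\tau$ expresses $r_\nu(z,w)$ as a matrix coefficient of a product of $l$
commuting linear factors. This coefficient is symmetric in the parameters
attached to a column, or to a row, of $\la$. After we reverse the order of
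these parameters, the product acts by a scalar. We use no result of \cite{N2}.
The representation theory that we assume consists of the seminormal form and
the Littlewood--Richardson rule, both recalled in Section~2.

The use of products like $PT_\tau$ as intertwiners comes from the Morita
equivalences of Dipper and James \cite{DJ} and of Dipper and Mathas \cite{DM}.
Our Lemma~\ref{LP} and Proposition~\ref{PI} adapt \cite[Proposition 3.4]{DM} to
the module $W'$. The product in Proposition~\ref{PM}, and the idea of making it
symmetric column by column, already appear in the proof of
\cite[Theorem 4.5]{N2}. Our contribution is the direct route to that product
and the short way of evaluating it.

\section{Seminormal bases for the algebra $H_n$}

This section collects the standard facts that we need. The algebra $H_n$ is
split semisimple. Its irreducible module $V_\nu$ has a \emph{seminormal basis}
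$\{u_\La\}$, indexed by the standard tableaux $\La$ of shape $\nu$; see
\cite{M,R}. Put $c_i(\La)=b-a$ if the entry $i$ occupies the node $(a,b)$ of
$\La$. The basis has the following properties.
\begin{enumerate}
\item[(S1)] $X_iu_\La=q^{2c_i(\La)}u_\La$.
\item[(S2)] If $i$ and $i+1$ share a row or a column of $\La$, then
$T_iu_\La=\varepsilon u_\La$, where $\varepsilon=q$ or $\varepsilon=-q^{-1}$
respectively. Otherwise $T_iu_\La$ is a linear combination of $u_\La$ and
$u_{\si_i\La}$.
\item[(S3)] If the entries $1,\dots,k$ of $\La$ fill the diagram $\kappa$, then
$u_\La$ lies in the $V_\kappa$-isotypic component of $V_\nu$ under $H_k$.
\end{enumerate}
Let $E_\La\in H_n$ act in $V_\nu$ as the projection onto $u_\La$ along the other
basis vectors, and as zero in the other irreducible modules. By (S1) and (S2),
\begin{equation}\label{E}
E_\La X_i=q^{2c_i(\La)}E_\La,\qquad E_\La T_i=\varepsilon E_\La,
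\end{equation}
the second equality holding when $i$ and $i+1$ share a row or a column.

Induction and restriction have the same multiplicities for these algebras as
for symmetric groups \cite[Section 9.1]{GP}. Thus the multiplicity
$c^\nu_{\la\mu}=c^{\nu^*}_{\la^*\mu^*}$ of $V_\nu$ in $W$ is the number of
semistandard tableaux of shape $\nu/\mu$ and weight $\la$ whose rows, read from
right to left and from the top down, form a lattice word
\cite[Section I.9]{Mac}. We also use the special case known as the \emph{Pieri
rule}. If a restriction of $V_\nu$ contains $V_\kappa\ot V_{(1^k)}$, then
$\kappa\subset\nu$ and $\nu/\kappa$ has at most one node in each row. If it
contains $V_\kappa\ot V_{(k)}$, the same holds with columns in place of rows.

\section{The intertwining operator $I$}

The relations \eqref{rel} and the quadratic relation for $T_i$ give
\begin{equation}\label{B}
Y_{i+1}T_i-T_iY_i=(q-q^{-1})Y_{i+1}=T_iY_{i+1}-Y_iT_i .
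\end{equation}
The element $T_i$ commutes with $Y_i+Y_{i+1}$ by \eqref{B}, and with
$Y_iY_{i+1}$ by \eqref{rel}. Put
\[
P=\prod_{i=1}^l(w-Y_i),\qquad d=\prod_{(a,b)\in\la}(w-zq^{2b-2a})\ne0 .
\]
Then $P$ commutes with every $Y_k$, and with every $T_i$ for $i\ne l$. By (S1)
it acts on $U$ as the scalar $d$.

\begin{lemma}\label{LP}
The element $P$ annihilates $N$.
\end{lemma}

\begin{proof}
Let $\ell(\si)<lm$. The subspace $T_\si U'$ depends only on the coset
$\si(S_m\times S_l)$. So we may assume that $\si$ is the shortest element of
its coset, that is, $\si$ increases on $1,\dots,m$ and on $m+1,\dots,n$. Put
$k=\si(1)$. Then $k\le l$, since otherwise $\si=\tau$. Write
$T_\si=T_{k-1}\cdots T_1T_\rho$ with $\rho(1)=1$. Now $P$ commutes with
$T_{k-1}\cdots T_1$, while its factor $w-Y_1$ commutes with $T_\rho$ and
annihilates $U'$.
\end{proof}

\begin{proposition}\label{PI}
There is a homomorphism of $\Hh_n$-modules $I:W\to W'$ such that
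\begin{equation}\label{I}
I(u\ot v)=d^{-1}PT_\tau(v\ot u).
\end{equation}
It satisfies \eqref{norm}. No other homomorphism satisfies the inclusion in
\eqref{norm}, even for a single pair of non-zero vectors $u,v$.
\end{proposition}

\begin{proof}
Let $y\in U'$. Moving $Y_{\si(k)}$ through a reduced word for $\si$ by
\eqref{rel} and \eqref{B}, we find that $Y_{\si(k)}T_\si y-T_\si Y_ky$ lies in
the sum of the subspaces $T_\rho U'$ with $\ell(\rho)<\ell(\si)$. Hence every
$Y_k$ preserves $N$, and
\begin{equation}\label{top}
Y_{\tau(k)}T_\tau y\in T_\tau Y_ky+N .
\end{equation}
Applying $P$ and using Lemma~\ref{LP}, we get
$Y_{\tau(k)}PT_\tau y=PT_\tau Y_ky$. Together with \eqref{swap}, this shows
that \eqref{I} is a homomorphism of $\Hh_l\ot\Hh_m$-modules $U\to W'$. It
therefore extends to $W$. By \eqref{top} we also have, modulo $N$,
\[
PT_\tau y\equiv T_\tau(w-Y_{m+1})\cdots(w-Y_{m+l})\,y=d\,T_\tau y,
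\]
which is \eqref{norm}. Finally, let a homomorphism $I'$ satisfy the inclusion
in \eqref{norm} for some $u\ot v\ne0$. By Lemma~\ref{LP},
\[
d\,I'(u\ot v)=PI'(u\ot v)=PT_\tau(v\ot u).
\]
Since $u\ot v$ generates $W$, we get $I'=I$.
\end{proof}

\begin{remark}
This remark only matches our conventions with those of \cite{N2}. There $W$ and
$W'$ are realized as left ideals of $H_n$, and $K$ is right multiplication by
$T_\tau$. The intertwiner sends $u_\La\ot u_{\mathrm M}$ to
$y=S'(u_{\mathrm M}\ot u_\La)$, where $\La$ and $\mathrm M$ are standard
tableaux of shapes $\la$ and $\mu$. The element $S'$ is obtained from
\eqref{word} by replacing the factor $T_{i+j-1}$ in the $i$th bracket from the
right by
\[
T_{i+j-1}+\frac{q-q^{-1}}{z_i^{-1}w_j-1}\,,\qquad
z_i=zq^{2c_i(\La)},\quad w_j=wq^{2c_j(\mathrm M)} .
\]
Thus $y\in T_\tau(u_{\mathrm M}\ot u_\La)+N$, and that intertwiner is our $I$.
One can also see this directly. By \eqref{B}, each successive factor of $S'$
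interchanges the eigenvalues $w_j$ and $z_i$ of $Y_{i+j-1}$ and $Y_{i+j}$. So
$Y_iy=z_iy$ for $i\le l$, and $dy=Py=PT_\tau(u_{\mathrm M}\ot u_\La)$.
\end{remark}

Write $h\mapsto\bar h$ for the embedding $H_l\to H_n$ which sends $T_i$ to
$T_{m+i}$.

\begin{lemma}\label{LN}
For every subset $A\subset\{1,\dots,l\}$,
\[
T_\tau^{-1}\Bigl(\prod_{i\in A}Y_i\Bigr)T_\tau
=\prod_{i\in A}\bar X_i\cdot\prod_{i\in A}X_{m+i}^{-1}\cdot
\prod_{i\in A}Y_{m+i}\,.
\]
\end{lemma}

\begin{proof}
The element $Y_1$ commutes with all brackets in \eqref{word} except the last.
Hence
\[
T_\tau^{-1}Y_1T_\tau=T_m^{-1}\cdots T_1^{-1}\,Y_1\,T_1\cdots T_m
=X_{m+1}^{-1}Y_{m+1}.
\]
Put $C=T_{m+i-1}\cdots T_{m+1}$ and $D=T_{m+1}\cdots T_{m+i-1}$, so that
$\bar X_i=CD$, $X_{m+i}=CX_{m+1}D$ and $Y_{m+i}=CY_{m+1}D$. By \eqref{rel} and
\eqref{swap},
\[
T_\tau^{-1}Y_iT_\tau=CX_{m+1}^{-1}Y_{m+1}D=\bar X_iX_{m+i}^{-1}Y_{m+i}.
\]
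Multiply these equalities over $i\in A$, with $i$ decreasing from left to
right. For $j<i$ the elements $\bar X_j$ and $X_{m+j}$ lie in $H_{m+i-1}$, and
so commute with $X_{m+i}$ and $Y_{m+i}$. The factors can therefore be collected
as stated.
\end{proof}

Now suppose that $V_\nu$ has multiplicity one in $W$, and choose a non-zero
homomorphism of $H_n$-modules $\varphi:W'\to V_\nu$. Take a standard tableau
$\La$ of shape $\la$ and a non-zero vector $v\in V_\mu$. Put
\[
c_i=c_i(\La),\qquad E=\bar E_\La,\qquad x=\varphi(v\ot u_\La).
\]
Then $Ex=x$. Moreover $x\ne0$, because $v\ot u_\La$ generates $W'$ over $H_n$.

\begin{proposition}\label{PM}
In the module $V_\nu$ we have
\begin{equation}\label{main}
d\,r_\nu(z,w)\,x=E\prod_{i=1}^l\bigl(w-zq^{4c_i}X_{m+i}^{-1}\bigr)\,x .
\end{equation}
\end{proposition}

\begin{proof}
The map $\varphi K$ vanishes on all isotypic components of $W$ except that of
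$V_\nu$. Hence $\varphi I=\varphi KJ=r_\nu(z,w)\,\varphi K$. Evaluate both sides
at $u_\La\ot v$ by \eqref{I}, and multiply by $d\,T_\tau^{-1}$. We get
\[
d\,r_\nu(z,w)\,x=\varphi\bigl(T_\tau^{-1}PT_\tau(v\ot u_\La)\bigr).
\]
Expand $P$ into monomials and apply Lemma~\ref{LN}. Each $Y_{m+i}$ acts on
$v\ot u_\La$ as $zq^{2c_i}$, and the remaining factors lie in $H_n$. So the
right hand side equals
\[
\sum_A w^{\,l-|A|}\prod_{i\in A}\bigl(-zq^{2c_i}\bar X_i\bigr)\cdot
\prod_{i\in A}X_{m+i}^{-1}\cdot x .
\]
Now apply $E$. By \eqref{E}, each $\bar X_i$ is replaced by $q^{2c_i}$.
\end{proof}

\section{Product formulas for the eigenvalues}

We consider two cases side by side.

\smallskip
\emph{Column case.} Let $i_1,\dots,i_{\la^*_1}$ be distinct positive integers,
in any order. Add $\la_a$ nodes to the row $i_a$ of $\mu$ for every $a$, and
assume that the result is a partition $\xi$. Let $\La$ be the tableau of shape
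$\la$ filled with $1,\dots,l$ column by column. The set of entries in its
column $b$ will be called the \emph{block} $B_b$. Put $\nu=\xi$ and
$\varepsilon=-q^{-1}$.

\smallskip
\emph{Row case.} Let $j_1,\dots,j_{\la_1}$ be distinct positive integers, in
any order. Add $\la^*_b$ nodes to the column $j_b$ of $\mu$ for every $b$, and
assume that the result is a partition $\eta$. Let $\La$ be filled row by row,
and let the block $B_a$ be the set of entries in its row $a$. Put $\nu=\eta$
and $\varepsilon=q$.

\smallskip
In both cases $V_\nu$ has multiplicity one in $W$. Indeed, a semistandard
tableau of shape $\eta/\mu$ and weight $\la$ has to contain $1$ in each of the
$\la_1$ non-empty columns, then $2$ in each of the $\la_2$ columns not yet
filled, and so on. This filling is semistandard. Its word is a lattice word,
since every entry $a+1$ stands directly below an entry $a$. The claim for $\xi$
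follows by conjugation.

We keep the notation of Proposition~\ref{PM}. If $i$ and $i+1$ lie in one
block, then (S2) and \eqref{E} give
\begin{equation}\label{eps}
T_{m+i}\,x=\varepsilon x,\qquad ET_{m+i}=\varepsilon E,\qquad
\varepsilon^2=q^{2(c_{i+1}-c_i)}.
\end{equation}
For a block $B$, let $s(B)=c_i+c_j$, where $i$ and $j$ are the least and the
greatest elements of $B$.

\begin{proposition}\label{PS}
In both cases,
\begin{equation}\label{sym}
d\,r_\nu(z,w)\,x
=E\prod_B\,\prod_{i\in B}\bigl(w-zq^{2s(B)}X_{m+i}^{-1}\bigr)\,x .
\end{equation}
\end{proposition}

\begin{proof}
Put $Z_i=q^{2c_i}X_{m+i}^{-1}$. For scalars $t_1,\dots,t_l$ consider the vector
\[
f(t_1,\dots,t_l)=E\,(w-t_1Z_1)\cdots(w-t_lZ_l)\,x .
\]
Let $i$ and $i+1$ lie in one block, and let $G$ be the product of the $l-2$
factors $w-t_kZ_k$ with $k\ne i,i+1$. Then $G$ commutes with $T_{m+i}$, and
$Z_{i+1}=\varepsilon^2\,T_{m+i}^{-1}Z_iT_{m+i}^{-1}$. So \eqref{eps} yields
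$EZ_{i+1}Gx=EZ_iGx$, which means that $f$ is symmetric in $t_i$ and $t_{i+1}$.
Hence $f$ is symmetric in the variables of each block.

The right hand side of \eqref{main} is the value of $f$ at $t_i=zq^{2c_i}$. We
may instead take $t_i=zq^{2c_{i'}}$, where $i\mapsto i'$ reverses each block.
As $c_i+c_{i'}=s(B)$ for $i\in B$, this gives \eqref{sym}.
\end{proof}

\begin{proposition}\label{PT}
Let $u_\Xi$ occur in the expansion of $x$ in the seminormal basis of $V_\nu$.
In the column case, the entries $m+i$ of\/ $\Xi$ with $i\in B_b$ fill the nodes
\[
(i_a\,,\ \mu_{i_a}+b),\qquad a=1,\dots,\la^*_b .
\]
In the row case, the entries $m+i$ with $i\in B_a$ fill the nodes
\[
(\mu^*_{j_b}+a\,,\ j_b),\qquad b=1,\dots,\la_a .
\]
\end{proposition}

\begin{proof}
Consider the column case. For $b\ge0$ put $m_b=m+\la^*_1+\dots+\la^*_b$, and
let $\kappa^b$ be the diagram filled by the entries $1,\dots,m_b$ of $\Xi$. We
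have $\kappa^0=\mu$ by (S3), because $H_mx\cong V_\mu$. Let $y\ne0$ be the sum
of those terms in the expansion of $x$ whose tableaux give the same chain
$\kappa^0\subset\kappa^1\subset\cdots$. By (S2), the projection that takes $x$
to $y$ commutes with every $T_k$ such that $k\ne m_0,m_1,\dots$. Hence
$T_ky=-q^{-1}y$ for $m_{b-1}<k<m_b$. By (S3), it follows that the restriction
of $V_{\kappa^b}$ contains $V_{\kappa^{b-1}}\ot V_{(1^{\la^*_b})}$. By the
Pieri rule, the $\la^*_b$ nodes of $\kappa^b/\kappa^{b-1}$ lie in distinct rows.

But $\xi/\mu$ has exactly $\la^*_1$ non-empty rows, so $\kappa^1/\kappa^0$
consists of the first node of each. Exactly $\la^*_2$ rows then remain
non-empty, so $\kappa^2/\kappa^1$ consists of their second nodes, and so on.
In the row case, exchange rows with columns and replace $-q^{-1}$ by $q$.
\end{proof}

By (S1) and Proposition~\ref{PT}, the double product in \eqref{sym} acts on $x$
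by a scalar. Since $Ex=x\ne0$, that scalar is $d\,r_\nu(z,w)$. It remains to
write it down.

\begin{theorem}\label{TC}
For the partition $\xi$ defined above,
\[
r_\xi(z,w)=\prod_{(a,b)\in\la}
\frac{z^{-1}w-q^{-2(\mu_{i_a}+\la^*_b-i_a-b+1)}}{z^{-1}w-q^{2b-2a}}\,.
\]
\end{theorem}

\begin{proof}
Here $s(B_b)=2b-\la^*_b-1$. The node $(i_a,\mu_{i_a}+b)$ contributes to the
scalar the factor $w-zq^{2p}$, where
\[
p=s(B_b)-(\mu_{i_a}+b-i_a)=-(\mu_{i_a}+\la^*_b-i_a-b+1).
\]
Multiply over $(a,b)\in\la$ and divide by $d$.
\end{proof}

\begin{theorem}\label{TR}
For the partition $\eta$ defined above,
\[
r_\eta(z,w)=\prod_{(a,b)\in\la}
\frac{z^{-1}w-q^{2(\la_a+\mu^*_{j_b}-a-j_b+1)}}{z^{-1}w-q^{2b-2a}}\,.
\]
\end{theorem}

\begin{proof}
Here $s(B_a)=\la_a-2a+1$. The node $(\mu^*_{j_b}+a,j_b)$ contributes
$w-zq^{2p}$, where
\[
p=s(B_a)-(j_b-\mu^*_{j_b}-a)=\la_a+\mu^*_{j_b}-a-j_b+1.\qedhere
\]
\end{proof}

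To deduce Corollary~\ref{C}, take $i_a=a$ and $j_b=b$. Then $\xi=\la+\mu$ and
$\eta=(\la^*+\mu^*)^*$. The two theorems give the product in the corollary, but
extended over all nodes of $\la$. The extra factors cancel by the following
fact, which is equivalent to \cite[Proposition 4.7]{N2}. Related symmetries of
arm and leg lengths are well known; see \cite[Theorem 1.3]{GY} and the
references there.

\begin{proposition}
As $(a,b)$ runs through $\Delta=\la\setminus\mu$, the integers
\[
-(\mu_a+\la^*_b-a-b+1)\qquad\text{and}\qquad\la_a+\mu^*_b-a-b+1
\]
run through the same multiset.
\end{proposition}

\begin{proof}
The numbers of nodes of $\Delta$ lying due west, south, east and north of
$(a,b)\in\Delta$ are
\[
\mathsf w=b-\mu_a-1,\qquad \mathsf s=\la^*_b-a,\qquad
\mathsf e=\la_a-b,\qquad \mathsf n=a-\mu^*_b-1 .
\]
The two integers in question are $\mathsf w-\mathsf s$ and
$\mathsf e-\mathsf n$. A rectangle lies in $\Delta$ as soon as its north-west
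and south-east corners do. So for any $i,j\ge0$, the nodes with
$\mathsf w\ge i$ and $\mathsf s\ge j$ are the north-east corners of the
rectangles in $\Delta$ with $i+1$ columns and $j+1$ rows. The nodes with
$\mathsf e\ge i$ and $\mathsf n\ge j$ are the south-west corners of the same
rectangles. These two sets of nodes thus have equal size for all $i$ and $j$.
Hence the pairs $(\mathsf w,\mathsf s)$ and $(\mathsf e,\mathsf n)$ run through
the same multiset.
\end{proof}

\begin{remark}
Propositions \ref{PM} and \ref{PS} hold for every $\nu$ of multiplicity one in
$W$. The special form of $\xi$ and $\eta$ enters the computation only in
Proposition~\ref{PT}, where it forces the chain of diagrams. For other $\nu$
several chains may contribute, and \eqref{sym} expresses $r_\nu(z,w)$ as a
linear combination of the corresponding products.
\end{remark}

\end{document}
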